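\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$C^0$-integrability does not imply $C^1$-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 2$, we construct a Tonelli Hamiltonian on $T^*\T^n$ whose phase space is partitioned into invariant Lipschitz Lagrangian graphs, almost all of which are non-differentiable on a dense set. This answers a question of Arnaud. The flow is topologically conjugate to the flat geodesic flow, yet its only Lipschitz first integrals are the functions of the energy. We determine which sets of cohomology classes can consist of such singular graphs. For $n\geq 3$, we also construct a $C^0$-integrable Tonelli Hamiltonian with a positive Lyapunov exponent. All the examples are of class $C^2$.
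\end{abstract}

\tableofcontents

\section{Introduction}

A Tonelli Hamiltonian\footnote{As in \cite{Ar, AABZ}, this means a Hamiltonian of class $C^2$. The definitions are in section \ref{S2}.} is {\em $C^0$-integrable} if its phase space is partitioned into invariant Lipschitz Lagrangian graphs, with one graph $\Gc_c$ in each cohomology class $c$. Arnaud proved in \cite{Ar} that this happens exactly when every orbit lies in some Ma\~n\'e set. On the torus, it is also equivalent to the absence of conjugate points \cite{AABZ}. It is thus the known counterpart, for Tonelli Hamiltonians, of the theorem of Burago and Ivanov on the Hopf conjecture \cite{BI}.

The graph $\Gc_c$ is $C^1$ for a dense $G_\delta$ set of classes \cite{Ar08}. Question 1 of \cite{Ar} asks if some graph can fail to be $C^1$. The question is raised again in \cite{AABZ}, and \cite[\S 5.7]{Za} points out that no example is known for twist maps. We show that almost every graph can fail to be $C^1$.

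We write $T^*\T^n=\T^n\times\R^n$ and $h(q,p)=\frac12|p|^2$. The classes in which the flow of $h$ is periodic form the set $\Pc=\{sk;\ s\in\R,\ k\in\Z^n\}$.

\begin{defin}
A Tonelli Hamiltonian $H$ is {\em topologically flat} if $H=h\circ\Phi$, where $\Phi$ is a homeomorphism such that:
\begin{itemize}
\item $\Phi$ is a uniform limit of Hamiltonian diffeomorphisms and conjugates the flow of $H$ to that of $h$;
\item each set $\Gc_c=\Phi^{-1}(\T^n\times\{c\})$ is a Lipschitz Lagrangian graph with cohomology class $c$.
\end{itemize}
\end{defin}

Such a Hamiltonian is $C^0$-integrable, and its Mather function is $\alpha(c)=\frac12|c|^2$.

\begin{thm}\label{T1}
Let $n\geq2$, let $\eps>0$ and let $E\subset\R^n$ be an $F_\sigma$ set that does not meet $\Pc$. There is a topologically flat Tonelli Hamiltonian $H$, with $\|H-h\|_{C^2}\leq\eps$, such that for every $c\in E$ the graph $\Gc_c$ contains an orbit at no point of which it is differentiable. Moreover:
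\begin{itemize}
\item $H=h$ outside the $\eps$-neighbourhood of $\T^n\times E$;
\item if $E$ is compact, $H$ is $C^\infty$ outside $\bigcup_{c\in E}\Gc_c$ and the other graphs are $C^\infty$.
\end{itemize}
\end{thm}

Neither the topological dynamics nor the minimal actions distinguish $H$ from $h$. Still, $H$ may be far from integrable in the sense of Liouville:

\begin{cor}\label{C2}
For every $n\geq2$, there is a topologically flat Tonelli Hamiltonian $H$ on $T^*\T^n$, arbitrarily $C^2$-close to $h$, such that:
\begin{enumerate}
\item for every Diophantine $c$, and so for almost every $c$, the graph $\Gc_c$ is non-differentiable on a dense subset;
\item every locally Lipschitz first integral is a function of $H$.
\end{enumerate}
\end{cor}

The condition on $E$ is the right one, which means that Arnaud's $G_\delta$ theorem is optimal:

\begin{cor}\label{C3}
Let $n\geq2$ and $E\subset\R^n$. The following are equivalent:
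\begin{enumerate}
\item there is a $C^0$-integrable Tonelli Hamiltonian on $T^*\T^n$, with $\alpha(c)=\frac12|c|^2$, for which no graph $\Gc_c$ with $c\in E$ is $C^1$;
\item $E$ is contained in an $F_\sigma$ set that does not meet $\Pc$.
\end{enumerate}
\end{cor}

We also settle the case of the $C^1$ twist maps studied in \cite{ArZa, Za}:

\begin{cor}\label{C4}
Let $R$ be a bounded $F_\sigma$ set of irrational numbers. There is a $C^1$ symplectic twist map of $\T\times\R$ that is foliated by invariant graphs, and such that each graph with rotation number in $R$ is minimal and is not everywhere differentiable.
\end{cor}

Our second theorem concerns the linearized flow. Let $2\leq k<n$, let $\omega\in\R^k$ be Diophantine and let $V:\T^k\to\R$ be continuous. We say that $V$ is {\em critical} if the spectrum of $-\frac{d^2}{dt^2}+V(\theta+t\omega)$ on $L^2(\R)$, which does not depend on $\theta$, has infimum $0$. Every $V$ becomes critical after adding a constant. We write $q=(\theta,y)\in\T^k\times\T^{n-k}$ and $\mathbf T=\{y=0,\ p=(\omega,0)\}$.

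\begin{thm}\label{T5}
If $V$ is critical, there is a topologically flat Tonelli Hamiltonian that is $C^\infty$ outside $\mathbf T$ and has the same $2$-jet along $\mathbf T$ as $\frac12|p|^2-\frac12V(\theta)|y|^2$. In particular, $\mathbf T$ is invariant and its transverse Jacobi equation is $\ddot y=V(\theta+t\omega)y$.
\end{thm}

By \cite[Theorem 4]{AABZ}, all the Lyapunov exponents of a $C^0$-integrable Tonelli Hamiltonian of class $C^3$ vanish. This does not extend to all Tonelli Hamiltonians:

\begin{cor}\label{C6}
For every $n\geq3$, there is a topologically flat Tonelli Hamiltonian on $T^*\T^n$, of class $C^\infty$ outside a $2$-torus, that has an ergodic invariant probability measure with a positive Lyapunov exponent.
\end{cor}

Non-differentiable invariant curves with an irrational rotation number were built for $C^1$ twist maps by Arnaud \cite{Ar11}, and with a minimal dynamics by Avila and Fayad \cite{AvFa}. See also the recent preprint \cite{Wa} on smooth maps. The additional difficulty here is that the singular graph must belong to an invariant foliation, so that no resonance may be broken. We therefore perturb only by conjugacy, following Anosov and Katok \cite{AnKa}. The conjugacies have large derivatives. They change the Hamiltonian little because they are switched on slowly, over many scales, along a path of linear systems. This device is a version for conjugacies of Gourmelon's isotopic Franks lemma \cite{Go}. The idea of reaching non-uniform hyperbolicity as a limit of reducible linear systems goes back to Millionshchikov \cite{Mi}.

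Our examples have the regularity for which the question was asked, and the method gives no more. We do not treat smoother Hamiltonians, for which Corollary \ref{C6} is false.

\begin{ques}
In dimension $n$, which regularity of a $C^0$-integrable Tonelli Hamiltonian, if any, forces all its graphs to be $C^1$?
\end{ques}

\section{An overview of invariant Lagrangian graphs}\label{S2}

\subsection{Tonelli Hamiltonians and $C^0$-integrability}\label{S21}

A {\em Tonelli Hamiltonian} is a $C^2$ function $H:T^*\T^n\to\R$ that is superlinear in $p$ and such that $\partial_p^2H$ is positive definite. Its flow $(\varphi_t)$ is $C^1$. A {\em Lipschitz Lagrangian graph with class $c$} is the graph of a Lipschitz $1$-form $c+du$. A vector $c$ is {\em Diophantine} if there is $m\geq 1$ such that $|k\cdot c|\geq m^{-1}|k|^{-m}$ for all $k\in\Z^n\setminus\{0\}$. The $C^2$ norm is the supremum on $T^*\T^n$ of the norms of the derivatives of order at most $2$.

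We use the following known facts.
\begin{enumerate}
\item[(A)] (\cite{Ar}) If $H$ is $C^0$-integrable, $\Gc_c$ is the dual Aubry set of $c$, and it is the only invariant Lipschitz Lagrangian graph with class $c$. It lies in $\{H=\alpha(c)\}$. Its invariant measures are $c$-minimizing, so their rotation vectors are subderivatives of $\alpha$ at $c$.
\item[(B)] (\cite{Ar10}) If $H$ is a $C^\infty$ Tonelli Hamiltonian, every invariant smooth Lagrangian submanifold that is Hamiltonianly isotopic to a smooth Lagrangian graph is a smooth graph.
\item[(C)] (\cite{Ar08}) If $H$ is $C^0$-integrable, the classes $c$ such that the two Green bundles coincide along $\Gc_c$ form a $G_\delta$ set. For these classes, $\Gc_c$ is $C^1$. This set contains every $c$ such that $\varphi_T$ is the identity on $\Gc_c$ for some $T>0$.
\item[(D)] (\cite{AABZ}) If $H$ is $C^0$-integrable, then for all $T>0$ and $k\in\Z^n$, one of the graphs $\Gc_c$ is filled by $T$-periodic orbits with homotopy class $k$.
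\end{enumerate}

\subsection{Limits of conjugates of the flat Hamiltonian}

\begin{prop}\label{Plim}
Let $(\Phi_j)$ be a sequence of compactly supported $C^\infty$ Hamiltonian diffeomorphisms and let $H_j=h\circ\Phi_j$. Assume that $\partial_p^2H_j\geq\frac12\Id$, that $H_j-h$ converges in $C^2$ norm, and that $\Phi_j$ and $\Phi_j^{-1}$ converge uniformly. Then $H=\lim H_j$ is a topologically flat Tonelli Hamiltonian, with $\Phi=\lim\Phi_j$.

The sets $\Phi_j^{-1}(\T^n\times\{c\})$ and $\Gc_c$ are the graphs of closed forms $\lambda^j_c$ and $\lambda_c$. The map $(q,c)\mapsto\lambda_c^j(q)$ is $C^\infty$. There is a constant $\ell$ such that all these forms are $\ell$-Lipschitz in $q$ and
\begin{equation}\label{Eclose}
\|\lambda_c-\lambda^j_c\|_\infty\leq(1+\ell)\,d_{C^0}(\Phi^{-1},\Phi_j^{-1}).
\end{equation}
\end{prop}

\begin{proof}
The limit $H$ is Tonelli. The limits of $\Phi_j$ and $\Phi_j^{-1}$ are inverse to each other. The flows of $H_j$ converge to that of $H$, so $\Phi$ is a conjugacy and $H=h\circ\Phi$.

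By (B), $\Phi_j^{-1}(\T^n\times\{c\})$ is the graph of a smooth closed form $\lambda=\lambda_c^j$. Its class is $c$ because $\Phi_j$ is Hamiltonian, and it is smooth in $(q,c)$ by the implicit function theorem.

Among the eigenvalues of the symmetric matrices $D\lambda(q)$, let $\mu$ have the largest modulus. It is attained at a point $q_0$, with a unit eigenvector $v$. The function $D\lambda(q)v\cdot v$ is extremal at $q_0$, so its gradient $D^2\lambda(q_0)(v,v)$ vanishes. Differentiating $H_j(q,\lambda(q))=\frac12|c|^2$ twice in the direction $v$, we find that $D^2H_j$ vanishes on the vector $(v,\mu v)$. Hence $\frac12\mu^2\leq(1+2|\mu|)\sup\|D^2H_j\|$, which bounds $|\mu|$ by a constant $\ell$.

These $\ell$-Lipschitz graphs converge to $\Gc_c$ for the Hausdorff distance. So $\Gc_c$ is the graph of an $\ell$-Lipschitz closed form with class $c$, and \eqref{Eclose} holds.
\end{proof}

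\section{Conjugacies along the flat flow}

\subsection{Linear conjugacies}\label{S31}

We work in the cover $\R^n\times\R^n$. Fix a point $(q_0,c)$ and a subspace $F\subset\R^n$ that contains $c$. We use the coordinates
$$q=q_0+\theta+y,\qquad p=c+\tau+\eta,\qquad \theta,\tau\in F,\quad y,\eta\in F^\perp,$$
and we put $z=(y,\eta)$ and $\xi=(\tau,z)$. Then
$$h=\tfrac12|c|^2+c\cdot\tau+\tfrac12|\tau|^2+\tfrac12|\eta|^2 .$$
The set $\{\xi=0\}$ is invariant, and the flow on it is $\theta\mapsto\theta+tc$. A dot denotes the derivative $c\cdot\partial_\theta$.

A $2\times2$ matrix acts on $z=(y,\eta)$ by blocks. A quadratic form on $\R^2$ is evaluated on $z$ by using scalar products. Let $\Omega(z,z')=y\cdot\eta'-\eta\cdot y'$. The form $\vartheta=\tau\cdot d\theta-\frac12\Omega(z,dz)$ satisfies $-d\vartheta=dq\wedge dp$.

To a smooth map $L:F\to SL(2,\R)$ we associate
$$\psi_L(\theta,\tau,z)=\big(\theta,\ \tau+k_L(\theta,z),\ L(\theta)z\big),\qquad k_L\cdot d\theta=\tfrac12\Omega(Lz,dL\,z).$$
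This choice of $k_L$ is the only one for which $\psi_L^*\vartheta=\vartheta$. Hence $\psi_L$ is symplectic and $\psi_{LL'}=\psi_L\circ\psi_{L'}$. The map $\psi_L$ fixes $\{\xi=0\}$ pointwise. Its derivative there is the matrix $\widehat L(\theta)$ that is the identity on $(\theta,\tau)$ and $L(\theta)$ on $z$.

Let $(L_s)$ be a smooth family with $L_0=\Id$, and let $G_s(\theta,z)$ be the quadratic form in $z$ whose Hamiltonian vector field in $z$ is $(\partial_sL_s)L_s^{-1}$. The flow of $G_s$ fixes $\theta$ and acts on $z$ by $L_s$. It preserves $\vartheta$ because $G_s$ is quadratic in $z$. So this flow is $\psi_{L_s}$.

Let $(Lz)_\eta$ be the second component of $Lz$. We define the quadratic form
$$Q_L=\tfrac12\Omega(Lz,\dot Lz)+\tfrac12|(Lz)_\eta|^2 .$$
Then
\begin{equation}\label{EQ}
h\circ\psi_L-h=Q_L-Q_{\Id}+O(|\xi|^3),\qquad (Q_\Lambda-Q_{\Id})\circ L=Q_{\Lambda L}-Q_L .
\end{equation}

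Given functions $J>0$, $U$ and $S$ on $F$, let $L[J,U,S]$ be the map
$$(y,\eta)\longmapsto\big(y/J-SJ(\eta-Uy),\ J(\eta-Uy)\big).$$
It is obtained by applying successively $(y,\eta-Uy)$, $(y/J,J\eta)$ and $(y-S\eta,\eta)$. For these three maps, $c\cdot k_L$ equals $-\frac12\dot Uy^2$, $(\dot J/J)y\eta$ and $\frac12\dot S\eta^2$. Therefore
\begin{equation}\label{EJUS}
Q_{L[J,U,S]}=\tfrac12(1+\dot S)J^2(\eta-Uy)^2+\frac{\dot J}{J}\,y(\eta-Uy)-\tfrac12\dot U\,y^2 .
\end{equation}

\subsection{The slow cut-off}

\begin{nota}
The function $\chi:\R\to[0,1]$ is $C^\infty$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.
\end{nota}

\begin{prop}\label{Pcut}
Let $(\Lambda_s)_{s\in[0,1]}$ be a smooth family of maps $F\to SL(2,\R)$, bounded together with its derivatives, with $\Lambda_0=\Id$. Let $\nu>0$. There are $\rho,r_0\in(0,1)$ such that for every $r\leq r_0$ there is a Hamiltonian diffeomorphism $\Psi$ with the following properties.
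\begin{enumerate}
\item Its generating Hamiltonian vanishes for $|\xi|\geq r$, and at every $\theta$ where all the $\Lambda_s$ equal $\Id$. It has the same periods in $\theta$ as the family.
\item $\Psi^{-1}=\psi_{\Lambda_1}^{-1}$ on $\{|\xi|<\rho r\}$.
\item Let $f=h\circ\Psi-h$. For every $x=(\theta,\xi)$ with $|\xi|\leq r$, there is $s\in[0,1]$ such that
$$\|D\Psi(x)-\widehat\Lambda_s(\theta)\|\leq\nu,\qquad \|\tfrac12D^2f(x)-(Q_{\Lambda_s}-Q_{\Id})(\theta)\|\leq\nu .$$
\item $\Psi-\Id$, $f$ and $Df$ are $O(r)$.
\end{enumerate}
All the constants depend only on $n$, $\nu$, and upper bounds for $|c|$ and for $\Lambda_s(\theta)$ and its derivatives.
\end{prop}

\begin{proof}
Write $\psi_s=\psi_{\Lambda_s}$ and let $G_s$ generate this isotopy. Choose $A\geq1$ such that the maps $\psi_s\psi_{s'}^{-1}$ multiply $|\xi|$ by at most $A$ on $\{|\xi|\leq1\}$. Let $m$ be a large integer, $s_i=i/m$ and $r_i=(4A)^{1-i}r$. For $1\leq i\leq m$, let $\Theta_i$ be the flow, from time $s_{i-1}$ to time $s_i$, of
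$$\widetilde G_s=\chi(2|\xi|/r_i)\,G_s .$$
We put $\Psi_i=\Theta_i\circ\dots\circ\Theta_1$ and $\Psi=\Psi_m$. Item 1 is clear. In what follows, $C$ depends neither on $m$ nor on $r$.

{\em One step changes $h$ little.} We have $\|D^k\widetilde G_s\|\leq Cr_i^{2-k}$ for $k\leq3$. The derivative of $\widetilde G_s$ along the flow of $h$ is
$$g_s=(c+\tau)\cdot\partial_\theta\widetilde G_s+\eta\cdot\partial_y\widetilde G_s .$$
It satisfies the same bounds for $k\leq2$, because the cut-off does not depend on $\theta$ and $|\eta|\leq r_i$ on its support. By Gronwall's lemma, the flow $\Theta^s$ from $s_{i-1}$ to $s\leq s_i$ satisfies $\|D\Theta^s-\Id\|\leq C/m$ and $\|D^2\Theta^s\|\leq C/r_i$. As $h\circ\Theta_i-h=-\int_{s_{i-1}}^{s_i}g_s\circ\Theta^s\,ds$, we get
\begin{equation}\label{Estep}
\|D\Theta_i-\Id\|\leq C/m,\qquad \|h\circ\Theta_i-h\|_{C^2}\leq C/m .
\end{equation}

{\em The steps do not accumulate.} We claim that $\Psi_i^{-1}=\psi_{s_i}^{-1}$ on $\{|\xi|<2r_{i+1}\}$. If $x$ is in this set, the path $s\mapsto\psi_s\psi_{s_i}^{-1}(x)$ stays in $\{|\xi|<r_i/2\}$, where $\widetilde G_s=G_s$. So $\Theta_i^{-1}(x)=\psi_{s_{i-1}}\psi_{s_i}^{-1}(x)$, this point lies in $\{|\xi|<2r_i\}$, and the claim follows by induction. This gives item 2 with $\rho=(4A)^{-m}$.

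Now let $|\xi(x)|\leq r$. Let $i$ be the largest index in $\{1,\dots,m\}$ such that $\Psi_{i-1}(x)\in\{|\xi|\leq r_i\}$, where $\Psi_0=\Id$, and let $s=s_{i-1}$. Near $x$, we have $\Psi=\Psi_i$ by maximality and $\Psi_{i-1}=\psi_s$ by the claim. Hence, near $x$,
$$\Psi=\Theta_i\circ\psi_s,\qquad f=(h\circ\psi_s-h)+(h\circ\Theta_i-h)\circ\psi_s .$$
By \eqref{EQ} and \eqref{Estep}, item 3 holds with $C(1/m+r)$ in place of $\nu$. We choose $m$ large and $r_0$ small. Item 4 follows, since $D\Psi$ and $D^2f$ are bounded while $\Psi-\Id$ and $f$ vanish for $|\xi|\geq r$.
\end{proof}

\section{Proof of theorem \ref{T1}}

In this section, $F=\R c$ and $\theta=tc$, so that the dot is $d/dt$. We may assume $\eps\leq\frac12$.

\subsection{A path of linear systems}

A {\em loop} is a smooth map $L:\R\to SL(2,\R)$ equal to $\Id$ outside a compact set. For a quadratic form depending on $t$, we put
$$\|Q\|_*=\sup_t\,(1+|t|)^{1/2}\|Q(t)\| .$$
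We construct loops whose Hamiltonians $Q_L$ converge, while the line that $L(0)$ sends to the horizontal oscillates.

\begin{prop}\label{Ploop}
For every $\delta>0$ there are $\kappa>0$, times $T_k\to+\infty$ and loops $(L_s)_{s\geq0}$, with $L_0=\Id$, such that for every integer $k\geq0$:
\begin{enumerate}
\item for $s\in[k,k+1]$, the family is smooth, its loops equal $\Id$ outside a common compact set, and $\|Q_{L_s}-Q_{L_k}\|_*\leq2^{-k}\delta$;
\item $L_k(0)^{-1}(\R\times\{0\})$ is the line $\eta=0$ if $k$ is even and the line $\eta=\kappa y/2$ if $k$ is odd;
\item if $k\geq1$, the second component of $L_k(T_k)(0,1)$ is at least $\kappa T_k$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\kappa\in[0,1]$ and $a\in[0,\frac12]$, let
$$J_\infty=\sqrt{1+\kappa^2t^2}\,(1+a\arctan\kappa t),\qquad
U_\infty=\frac{a\kappa}{(1+\kappa^2t^2)(1+a\arctan\kappa t)},$$
and $\mu=\kappa^2t/(1+\kappa^2t^2)$. Then $J_\infty\geq\frac15$, $|\mu|+|U_\infty|\leq C/|t|$, and
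\begin{equation}\label{Eric}
\dot J_\infty/J_\infty=\mu+U_\infty,\qquad \dot U_\infty+U_\infty^2+2\mu U_\infty=0 .
\end{equation}
Here and below, $C$ is an absolute constant. For $T\geq2$, we put
$$\log J=\chi(t/T)\log J_\infty,\qquad U=\chi(t/T)U_\infty .$$
The number $A=\int(1-J^{-2})dt$ satisfies $|A|\leq CT$. Fix a smooth function $\zeta$ supported in $[1,2]$ with integral $1$, and let $S$ be the compactly supported function such that
$$\dot S=J^{-2}-1+AT^{-4}\zeta(t/T^4).$$
Then $L=L[J,U,S]$ is a loop that depends smoothly on $(\kappa,a,T)$, and $L=\Id$ if $\kappa=0$. We estimate $R=Q_L-Q_{\Id}-\mu\,y\eta$ with \eqref{EJUS}.
\begin{itemize}
\item If $|t|\leq T$, then $(1+\dot S)J^2=1$ and \eqref{Eric} gives $R=0$, whatever the value of $a$.
\item If $T\leq|t|\leq2T$, we still have $(1+\dot S)J^2=1$, while $\dot J/J$, $U$, $\dot U$ and $\mu$ are bounded by $CT^{-1}\log T$.
\item If $|t|\geq2T$, then $J=1$ and $U=0$, so $R=\frac12\dot S\eta^2-\mu\,y\eta$. Here $|\dot S|\leq CT^{-3}$, and $\dot S$ vanishes outside $[T^4,2T^4]$.
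\end{itemize}
Thus $R=0$ for $|t|\leq T$ and $\|R(t)\|\leq C|t|^{-3/4}$ for $|t|\geq T$, so that $\|R\|_*\leq CT^{-1/4}$. Since $|\mu|\leq\min(\kappa,1/|t|)$, we also have $\|\mu\,y\eta\|_*\leq C\sqrt\kappa$.

We now fix a small $\kappa$ and a large $T_0$, and put $T_k=16^kT_0$. The loop $L_0$ has parameters $(0,0,T_0)$. For $k\geq1$, the loop $L_k$ has parameters $(\kappa,a_k,T_k)$, with $a_k=0$ for even $k$ and $a_k=\frac12$ for odd $k$. Between two integers we interpolate the parameters linearly. The function $\mu$ changes only for $s\in[0,1]$, so item 1 follows from the two estimates. Items 2 and 3 hold because $U(0)=a\kappa$ and $J(T)\geq\kappa T$.
\end{proof}

\subsection{The induction}

\begin{nota}
For $w=(q,c)$ with $c\neq0$, we put $w_t=(q+tc,c)$. In the coordinates of subsection \ref{S31} centred at $w$, the {\em tube} $\Tc_w(N,r)$ is the projection to $T^*\T^n$ of $\{|t|\leq N,\ |\xi|\leq r\}$. For a loop $L$, we write $\widehat L(c,t)$ for the associated matrix of size $2n$.
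\end{nota}

We write $E=\bigcup_{i\geq0}E_i$ with compact sets $E_i$. If $E$ is compact, we take $E_0=E$ and the other sets empty. We construct compactly supported Hamiltonian diffeomorphisms $\Phi_j$, starting from $\Phi_0=\Id$, and put
$$H_j=h\circ\Phi_j,\qquad P_j=D\Phi_j\circ\Phi_j^{-1}.$$

The set $E_i$ enters the construction at stage $i$. At this stage we put $M_i=1+\sup\|P_i\|$ and $Z^i_i=\{0\}\times E_i$. We apply Proposition \ref{Ploop} with $\delta=\eps2^{-i-3}M_i^{-2}$ and shift the parameter by $i$. This gives $\kappa_i>0$ and loops $(L^i_s)_{s\geq i}$ such that $L^i_i=\Id$ and
\begin{equation}\label{Ecost}
M_i^2\,\|Q_{L^i_s}-Q_{L^i_j}\|_*\leq\eps2^{-j-3}\qquad\text{for } i\leq j\leq s\leq j+1 .
\end{equation}
At each stage $j\geq i$, we shall have a compact set $Z_j^i\subset\T^n\times E_i$ that projects onto $E_i$. For $w=(q,c)$, we define the symplectic matrix
$$B^i_j(w,t)=\widehat{L^i_j}(c,t)^{-1}P_j(w_t).$$
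The induction hypothesis is
\begin{equation}\label{Eind}
\|B^i_j(w,t)\|<M_i(1+|t|)^{1/4}\qquad\text{for all } w\in Z^i_j,\ t\in\R .
\end{equation}
It holds for $j=i$. It allows the orbit of $w$ to cross the supports of earlier perturbations, provided this happens late.

\begin{prop}\label{Pind}
Assume that \eqref{Eind} holds at stage $j$ for all $i\leq j$, and let $\sigma_j>0$. There are $\Phi_{j+1}=\Psi_j\circ\Phi_j$ and sets $Z^i_{j+1}$, for $i\leq j$, that satisfy \eqref{Eind} at stage $j+1$ and such that:
\begin{enumerate}
\item $\|H_{j+1}-H_j\|_{C^2}\leq\eps2^{-j-1}$;
\item $\Psi_j$ is supported in the $\sigma_j$-neighbourhood of $\T^n\times E$, and the distances $d_{C^0}(\Phi_{j+1},\Phi_j)$ and $d_{C^0}(\Phi_{j+1}^{-1},\Phi_j^{-1})$ are at most $\sigma_j$;
\item for every $w=(q,c)\in Z^i_j$, there is $w'=(q',c)\in Z^i_{j+1}$ with
$$d\big(\Phi_{j+1}^{-1}(w'),\Phi_j^{-1}(w)\big)\leq\sigma_j,\qquad \|B^i_{j+1}(w',0)-B^i_j(w,0)\|\leq\sigma_j .$$
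\end{enumerate}
\end{prop}

\begin{proof}
{\em Choice of the constants.} Let $E'=E_0\cup\dots\cup E_j$, a compact set that does not meet $\Pc$. For $i\leq j$ and $s\in[0,1]$, let $\Lambda^i_s=L^i_{j+s}(L^i_j)^{-1}$. We choose the following numbers, in this order.
\begin{itemize}
\item $N$ is such that all the loops $L^i_{j+s}$ equal $\Id$ for $|t|\geq N$, and
\begin{equation}\label{EN}
\big(1+\sup_{i,s,t}\|\Lambda^i_s(t)\|\big)\sup\|P_j\|<(1+N)^{1/4}.
\end{equation}
\item $\sigma>0$ is so small that \eqref{Eind} still holds on the compact set of the points of $\T^n\times E_i$ at distance at most $\sigma$ from $Z^i_j$. This is possible because \eqref{Eind} holds for all $w$ when $|t|\geq N$. We also ask that $\Phi_j^{-1}$ and the maps $B^i_j(\cdot,0)$ vary by less than $\sigma_j/2$ between points of $\T^n\times E'$ at distance at most $3\sigma$.
\item $\nu\in(0,1]$ satisfies $2\nu\sup\|P_j\|^2\leq\eps2^{-j-3}$.
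\item $\rho$ is given by Proposition \ref{Pcut} for this $\nu$. We can use the same $\rho$ for all the families $\Lambda^i$ and all $c\in E'$.
\item $\rho'>0$ is such that, if $c\in E'$, $r\leq1$ and $|c'-c|\leq\rho'r$, the segment $\{(q+tc',c');\ |t|\leq N\}$ lies in the interior of $\Tc_{(q,c)}(N+1,\rho r)$.
\end{itemize}
The radius $r$ is chosen last. The constants in $O(\cdot)$ may depend on everything but $r$.

{\em Placing the tubes.} In each $Z^i_j$, take a maximal subset any two points of which satisfy $d(q,q')>\sigma$ or $|c-c'|>\rho'r$. We call these finitely many points {\em centres} and give them the label $i$. We want the tubes $\Tc_u(N+1,r)$ around all the centres $u$ to be embedded and pairwise disjoint.

They are embedded for small $r$. Indeed, as $E'\cap\Pc=\emptyset$, the points $tc$ with $c\in E'$ and $|t|\leq2N+2$ stay at a positive distance from $\Z^n\setminus\{0\}$.

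If the tubes around $(q,c)$ and $(q',c')$ meet, then $|c-c'|=O(r)$ and $q$ is at distance $O(r)$ from the segment $q'+[-2N-2,2N+2]c'$. For a given $c$, the number of centres with $|c-c'|=O(r)$ is bounded independently of $r$, by the choice of the centres. Each of them forbids a set of values of $q$ of volume $O(r^{n-1})$, and $n\geq2$. So, for small $r$, we can move the $q$-coordinates of the centres one after the other, each by at most $\sigma$, and make the tubes disjoint.

From now on, $u=(q_u,c_u)$ denotes a moved centre. If its label is $i$, it satisfies \eqref{Eind} with a margin that does not depend on $r$. In its tube we place the diffeomorphism given by Proposition \ref{Pcut} for $\Lambda^i$. Let $\Psi_j$ be the product of these diffeomorphisms, and let
$$Z^i_{j+1}=\bigcup_{u\text{ with label }i}\{q_u\}\times\{c\in E_i;\ |c-c_u|\leq\rho'r\}.$$
By maximality, every $(q,c)\in Z^i_j$ is at distance at most $2\sigma$ from a point $(q_u,c)\in Z^i_{j+1}$. In particular, $Z^i_{j+1}$ projects onto $E_i$. Item 2 holds for small $r$.

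{\em The induction hypothesis.} We have $P_{j+1}=(D\Psi_j\cdot P_j)\circ\Psi_j^{-1}$. Let $w'=(q_u,c)\in Z^i_{j+1}$.

If $|t|\leq N$, then $w'_t$ lies in the interior of $\Tc_u(N+1,\rho r)$, where $\Psi_j^{-1}=\psi_{\Lambda^i_1}^{-1}$. So $\Psi_j^{-1}(w'_t)=u_t+O(r)$ and
$$P_{j+1}(w'_t)=\widehat{\Lambda^i_1}(c_u,t)P_j(u_t)+O(r),\quad\text{whence}\quad B^i_{j+1}(w',t)=B^i_j(u,t)+O(r).$$
For small $r$, this gives \eqref{Eind} for $|t|\leq N$, and also item 3.

If $|t|>N$, then $B^i_{j+1}(w',t)=P_{j+1}(w'_t)$. Its norm is less than $(1+N)^{1/4}$, by \eqref{EN} and item 3 of Proposition \ref{Pcut}.

{\em The size of the perturbation.} We have $H_{j+1}-H_j=f\circ\Phi_j$, where $f=h\circ\Psi_j-h$ is supported in the tubes $\Tc_u(N,r)$. This function and its first derivative are $O(r)$. Suppose that $\Phi_j(x)$ lies in the tube of a centre $u$ with label $i$, with time coordinate $t$. Then
$$D\Phi_j(x)=\widehat{L^i_j}(c_u,t)B^i_j(u,t)+O(r).$$
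By Proposition \ref{Pcut} and \eqref{EQ}, there is $s\in[j,j+1]$ such that
$$\big\|\tfrac12D^2(f\circ\Phi_j)(x)-(Q_{L^i_s}-Q_{L^i_j})(t)\circ B^i_j(u,t)\big\|\leq\nu\sup\|P_j\|^2+O(r).$$
With \eqref{Eind} and \eqref{Ecost}, we obtain
$$\|D^2(f\circ\Phi_j)(x)\|\leq\eps2^{-j-2}+\eps2^{-j-3}+O(r),$$
which gives item 1 for small $r$.
\end{proof}

\subsection{The limit}\label{S43}

At stage $j$ we have $\|H_j-h\|_{C^2}\leq\eps$, so the forms $\lambda^j_c$ of Proposition \ref{Plim} are defined. As $\lambda^j_c=c$ for large $c$, the second derivatives of $(q,c)\mapsto\lambda^j_c(q)$ are bounded by some $C_j\geq1$. We put
$$d_j=2^{-j}/C_j,\qquad \sigma_j=4^{-j}\min(\eps,d_0,\dots,d_j),$$
and use this $\sigma_j$ in Proposition \ref{Pind}.

Proposition \ref{Plim} then gives a topologically flat Tonelli Hamiltonian $H$ with $\|H-h\|_{C^2}\leq\eps$. As $\sum_{k\geq j}\sigma_k=o(d_j)$, we have
\begin{equation}\label{Eo}
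\sup_c\|\lambda_c-\lambda^j_c\|_\infty=o(d_j).
\end{equation}
The two last assertions of the theorem follow from the location of the supports of the $\Psi_j$: near a point of $\T^n\times(\R^n\setminus\overline E)$, the sequence $\Phi_j^{-1}$ is eventually constant.

Let $c\in E_i$. Starting from $(0,c)\in Z^i_i$, item 3 of Proposition \ref{Pind} gives points $w^j\in Z^i_j$ with momentum $c$. Write $\Phi_j^{-1}(w^j)=(q_j,\lambda^j_c(q_j))$. Then $q_j$ converges to a point $q_\infty$, with $d(q_j,q_\infty)=o(d_j)$. The matrices $B_j=B^i_j(w^j,0)$ converge to a matrix $B$, which is symplectic and hence invertible.

The graph of $W_j=D\lambda^j_c(q_j)$ is
$$P_j(w^j)^{-1}(\R^n\times\{0\})=B_j^{-1}\,\widehat{L^i_j}(c,0)^{-1}(\R^n\times\{0\}).$$
Let $\Pi\neq0$ be the orthogonal projection onto $c^\perp$. By item 2 of Proposition \ref{Ploop}, the subspace to which $B_j^{-1}$ is applied is alternately the graph of $0$ and the graph of $\frac12\kappa_i\Pi$. Since $\|W_j\|\leq\ell$, the sequences $(W_{2j})$ and $(W_{2j+1})$ converge, and their limits are different. On the other hand, \eqref{Eo} and Taylor's formula give, for every vector $v$,
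$$\lambda_c(q_\infty+d_jv)-\lambda_c(q_\infty)=\lambda^j_c(q_j+d_jv)-\lambda^j_c(q_j)+o(d_j)=d_jW_jv+o(d_j).$$
Hence $\lambda_c$ is not differentiable at $q_\infty$.

A Lipschitz graph is differentiable at a point if and only if its tangent cone there lies in a subspace of dimension $n$. The $C^1$ flow preserves this property, so $\Gc_c$ is differentiable at no point of the orbit of $(q_\infty,\lambda_c(q_\infty))$. Theorem \ref{T1} is proved. \qed

\medskip
We record a further property of this Hamiltonian, which we need for Corollary \ref{C2}.

\begin{prop}\label{Ppinch}
If $c\in E$ and $e$ is a unit vector orthogonal to $c$, then
$$\min_q|\lambda_{c+d_je}(q)-\lambda_c(q)|=o(d_j).$$
\end{prop}

\begin{proof}
Let $c\in E_i$ and $j>i$. Take $w=(q,c)\in Z^i_j$, and let $t$ be the time given for $L^i_j$ by item 3 of Proposition \ref{Ploop}. It tends to infinity with $j$. The momentum component of $\widehat{L^i_j}(c,t)(0,e)$ is $Je$, with $J\geq\kappa_it$.

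Let $v=J^{-1}B^i_j(w,t)^{-1}(0,e)$. A symplectic matrix has the same norm as its inverse, so \eqref{Eind} gives $|v|\leq M_i(1+t)^{1/4}/(\kappa_it)$, which tends to $0$. The momentum component of $P_j(w_t)v$ is $e$. Hence, at the point $q'$ over which $\Phi_j^{-1}(w_t)$ lies,
$$v=\big(v_1,\ D\lambda^j_c(q')v_1+\partial_c\lambda^j_c(q')e\big)$$
for some $v_1$. Thus $|\partial_c\lambda^j_c(q')e|\leq(1+\ell)|v|$ tends to $0$. We conclude with Taylor's formula and \eqref{Eo}.
\end{proof}

\section{Proof of theorem \ref{T5}}

We now take $F=\R^k\times\{0\}$, $q_0=0$ and $c=(\omega,0)$, and all the functions of $\theta$ are $\Z^k$-periodic. Then $\{\xi=0\}$ projects onto $\mathbf T$. A critical potential need not have a positive solution on $\T^k$, but it always has approximate ones.

\begin{prop}\label{Pground}
For every $\delta>0$, there is a $C^\infty$ function $J>0$ on $\T^k$ such that $|\ddot J-VJ|\leq2\delta J$.
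\end{prop}

\begin{proof}
The operator $\mathcal S_\theta=-\frac{d^2}{dt^2}+V(\theta+t\omega)+\delta$ is bounded below by $\delta$ on $L^2(\R)$. Its Green function $\Gamma_\theta(t,s)$ is therefore positive, continuous in $\theta$, and exponentially decreasing in $|t-s|$, uniformly in $\theta$.

As $V$ is critical, there is an interval $[a,b]$ on which the first Dirichlet eigenvalue of $-\frac{d^2}{dt^2}+V(t\omega)$ is less than $\delta/2$. Let $g\geq0$ be the eigenfunction. Choose a disc $D\subset\omega^\perp$ around $0$, so small that $(t,u)\mapsto t\omega+u$ embeds $[a,b]\times D$ in $\T^k$ and that $|V(t\omega+u)-V(t\omega)|\leq\delta/2$ there. Let $\zeta\geq0$ be a non-zero continuous function supported in the interior of $D$. We put $f(t\omega+u)=g(t)\zeta(u)$, and $f=0$ elsewhere.

Along every orbit, $\mathcal S_\theta f\leq2\delta f$ in the sense of distributions, because the corners at $a$ and $b$ contribute negative Dirac masses. Let
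$$J(\theta)=\int_\R\Gamma_\theta(0,s)f(\theta+s\omega)\,ds .$$
This function is continuous, and it is positive because all the orbits are dense. It satisfies $\mathcal S_\theta J=f$ along the orbits. Applying the Green function to the inequality above, we get $f\leq2\delta J$. Hence $0\leq-\ddot J+VJ+\delta J\leq2\delta J$, that is, $|\ddot J-VJ|\leq\delta J$. As $J$ and $\ddot J$ are continuous and $\min J>0$, a convolution on $\T^k$ gives the smooth function we want.
\end{proof}

Let $J_0=1$. For $j\geq1$, let $J_j$ be given by Proposition \ref{Pground} with $\delta=2^{-j}$, and normalized by $\int J_j^{-2}=1$. For $s\in[0,1]$, let $J_{j+s}$ be the multiple of $(1-s)J_j+sJ_{j+1}$ with the same normalization. The potentials $V_s=\ddot J_s/J_s$ converge uniformly to $V$. Moreover, at each point, $V_{j+s}$ is a convex combination of $V_j$ and $V_{j+1}$. Therefore
\begin{equation}\label{Esum}
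\sum_{j\geq0}\ \sup_{s\in[0,1]}\|V_{j+s}-V_j\|_\infty<\infty .
\end{equation}
As $\omega$ is Diophantine, the equation $\dot S_s=J_s^{-2}-1$ has a unique smooth solution with mean zero, and this solution is smooth in $s\in[j,j+1]$. Let $L_s=L[J_s,\dot J_s/J_s,S_s]$. Then $L_0=\Id$ and, by \eqref{EJUS},
$$Q_{L_s}=\tfrac12|\eta|^2-\tfrac12V_s|y|^2 .$$

We construct $\Phi_j$ inductively, with $\Phi_0=\Id$ and $\Phi_j=\psi_{L_j}$ near $\mathbf T$. Proposition \ref{Pcut}, applied to $\Lambda_s=L_{j+s}L_j^{-1}$, gives a diffeomorphism $\Psi_j$ supported near $\mathbf T$. We put $\Phi_{j+1}=\Psi_j\circ\Phi_j$, which equals $\psi_{L_{j+1}}$ near $\mathbf T$, and $H_j=h\circ\Phi_j$.

On the support of $H_{j+1}-H_j$ we have $D\Phi_j=\widehat L_j+O(r)$. By \eqref{EQ}, if $\nu$ and then $r\leq2^{-j}$ are small enough:
\begin{itemize}
\item at each point, $D^2(H_{j+1}-H_j)$ is within $2^{-j-2}$ of a quadratic form $(V_j-V_{j+s})(\theta)|y|^2$ with $s\in[0,1]$;
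\item $H_{j+1}-H_j$ has $C^1$ norm at most $2^{-j}$, and $\Phi_{j+1}^{\pm1}$ is within $2^{-j}$ of $\Phi_j^{\pm1}$.
\end{itemize}
These quadratic forms do not involve the momenta, so $\partial_p^2H_j\geq\frac12\Id$ for all $j$. By \eqref{Esum}, $H_j-h$ converges in $C^2$ norm. Proposition \ref{Plim} shows that the limit $H$ is a topologically flat Tonelli Hamiltonian.

Near a point outside $\mathbf T$, the sequence $\Phi_j^{-1}$ is eventually constant. As $\Phi$ fixes $\mathbf T$, the Hamiltonian $H$ is $C^\infty$ outside $\mathbf T$. Along $\mathbf T$, the $2$-jet of $H_j$ is that of $h-\frac12V_j|y|^2$, and we let $j$ tend to infinity. \qed

\section{Proof of the corollaries}

\subsection{Proof of corollary \ref{C2}}

The Diophantine vectors form an $F_\sigma$ set $E$ of full measure that does not meet $\Pc$. Let $H$ be the Hamiltonian constructed for $E$ in subsection \ref{S43}. For $c\in E$ the flow on $\Gc_c$ is minimal, which gives item 1.

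Let $f$ be a locally Lipschitz first integral. It is constant on $\Gc_c$ for $c\in E$, and so for every $c$ by continuity. Call this constant $g(c)$. Locally in $c$ and $c'$, we have
\begin{equation}\label{Eg}
|g(c')-g(c)|\leq C\min_q|\lambda_{c'}(q)-\lambda_c(q)| .
\end{equation}
Since $\partial_p^2H\geq\frac12\Id$,
$$\tfrac12|c'|^2-\tfrac12|c|^2=H(q,\lambda_{c'})-H(q,\lambda_c)\geq\partial_pH(q,\lambda_c)\cdot(\lambda_{c'}-\lambda_c)+\tfrac14|\lambda_{c'}-\lambda_c|^2 .$$
We integrate this against an invariant probability measure on $\Gc_c$. By (A), its rotation vector is $c$, so the first term on the right gives $c\cdot(c'-c)$. We obtain $\min_q|\lambda_{c'}-\lambda_c|^2\leq2|c'-c|^2$. Hence $g$ is locally Lipschitz.

Almost every $c$ belongs to $E$ and is a point of differentiability of $g$. At such a point, \eqref{Eg} and Proposition \ref{Ppinch} show that $Dg(c)$ vanishes on $c^\perp$. So $g$ is invariant under rotations, and $f$ is a function of $H$. \qed

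\subsection{Proof of corollary \ref{C3}}

Theorem \ref{T1} gives $2\Rightarrow1$. Conversely, let $H$ be as in item 1. By (A) and (D), the graph filled by $T$-periodic orbits with homotopy class $k$ has class $c=k/T$. So the $G_\delta$ set of (C) contains $\Pc$. Its complement is an $F_\sigma$ set that contains $E$. \qed

\subsection{Proof of corollary \ref{C4}}

We apply Theorem \ref{T1} with $n=2$, $E=\{(1,\rho)/\sqrt{1+\rho^2};\ \rho\in R\}$ and a small $\eps$. Then $H=h$ near $\{p_1=0\}$. The surface $\{H=\frac12,\ q_1=0,\ p_1>0\}$ is a Poincar\'e section, with coordinates $(x,r)=(q_2,p_2)\in\T\times(-1,1)$.

The return map is $C^1$ and preserves the area. It equals $(x,r)\mapsto(x+r/\sqrt{1-r^2},r)$ for $|r|\geq r_1$, where $r_1<1$ does not depend on $\eps$. It is $C^1$-close to this map for $|r|\leq r_1$, so it has the twist property. We modify the function $r/\sqrt{1-r^2}$ for $|r|>r_1$ to get a twist map of $\T\times\R$.

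This map is foliated by invariant graphs: the horizontal circles for $|r|\geq r_1$, and elsewhere the traces of the $\Gc_c$ with $|c|=1$. The trace of $\Gc_c$ has rotation number $c_2/c_1$. For $c\in E$ it is minimal, because the flow on $\Gc_c$ is. If it were everywhere differentiable, so would be its saturation $\Gc_c$ under the $C^1$ flow. \qed

\subsection{Proof of corollary \ref{C6}}

We use the following result of Bjerkl\"ov \cite{Bj06, Bj07}: there are a Diophantine $\omega\in\R^2$ and a continuous function $V$ on $\T^2$ such that the equation $-\ddot y+V(\theta+t\omega)y=E_0y$ has a positive Lyapunov exponent, where $E_0$ is the infimum of the spectrum. The potential $V-E_0$ is critical, and we apply Theorem \ref{T5} to it with $k=2$. The Haar measure of $\mathbf T$ is invariant and ergodic, and this equation is its transverse Jacobi equation. \qed

\end{document}
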